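\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lm}[1]{\mathbb{L}^2(#1)}
\newcommand{\ma}{\measuredangle}
\newcommand{\tma}{\tilde{\measuredangle}}
\newcommand{\cd}[1]{\textup{(#1)}}
\newcommand{\Ao}{\textup{(A$^\circ$)}}
\newcommand{\Ho}{\textup{(H$^\circ$)}}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\sn}{sn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Curvature bounds in Lorentzian length spaces\\ via a three-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

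\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beran, Kunzinger and Rott on the
equivalence of fifteen formulations of sectional curvature bounds for
Lorentzian pre-length spaces. Each formulation is compared with one inequality,
which is linear in the modified time separations from a point to three points
on a distance realizer. The triangle inequality for angles, a hypothesis of the
original theorem in the case of lower bounds, turns out to be a consequence.
Two implications of the original statement, both concerning strict conditions,
are false without a further hypothesis. We give counterexamples and prove the
corrected implications.
\end{abstract}

\tableofcontents

\section{Introduction}

Sectional curvature bounds entered synthetic Lorentzian geometry with the
triangle comparison of Kunzinger and S\"amann \cite{KS18}, which builds on the
smooth theory of Alexander and Bishop \cite{AB08}. Formulations in terms of
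hyperbolic angles followed in \cite{BS23,BMS22}. Beran, Kunzinger and Rott added
four-point and convexity conditions, and their main theorem
\cite[Theorem 5.1]{BKR24} relates the resulting fifteen notions to each other.
It has become a basic tool, see for instance \cite{BHNR23,BR25,BHS26}.

The proof in \cite{BKR24}, the only one we know of, links the notions in pairs.
It imports the equivalence of triangle and monotonicity comparison from
\cite{BS23} and part of the reduction to one-sided comparison from \cite{BMS22}.
It also uses the Hinge Lemma, a Lorentzian Alexandrov Lemma and a solution theory
for differential inequalities on disconnected domains. Several of its steps go
through a list of causal positions.

Here we compare every notion with the same \emph{three-point inequality}. In the
model plane we work with a smooth function that changes sign on the light cone
and obeys a linear identity along geodesics. Through this identity, most of the
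notions become the three-point inequality solved for one of its terms, whatever
the curvature and the time orientations. Causally unrelated pairs of points are
dealt with by one connectedness argument (Lemma \ref{lem:pairs}), and null
related pairs by a limit (Lemma \ref{lem:null}). We quote nothing beyond basic
definitions and the elementary geometry of the model planes.

The outcome is Theorem \ref{thm:main}. It differs from the statement in
\cite{BKR24} (we refer throughout to the arXiv version) in three respects.
First, for lower bounds we do not assume the triangle inequality for angles.
The equivalence is described in \cite[Section 2.2]{BHNR23} as being known only
under that assumption. Second, strict triangle comparison from above forces a
strongly causal space to be regular, so regularity has to be assumed in order to
derive it. Third, to derive the strict four-point condition from below we assume
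local causal closedness. This hypothesis appears in
\cite[Proposition 4.19]{BKR24} but not in the main theorem there.
Section \ref{sec:ex} shows that the last two implications are false as
originally stated. All other assertions of the original theorem are proved under
the original hypotheses or weaker ones.

Several ingredients are not new. Reading comparison as convexity of a modified
distance is standard in metric geometry \cite{AKP24} and appears in Lorentzian
signature in \cite{AB08,BKR24}. Applying one-sided comparison twice is
classical, cf.\ \cite{BMS22}. The Dini derivative argument in Proposition
\ref{prop:angle} goes back to Alexandrov \cite{Ale57}. Proposition
\ref{prop:lower} adapts the metric proof of the four-point condition, in which
the base point is moved into the interior of a geodesic \cite{BBI01,AKP24}; its
first step is a version of the triangle inequalities for angles in \cite{BS23}.
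Moving points along realizers to make null relations timelike is taken from
\cite{BKR24}, where one-parameter forms of Lemma \ref{lem:pairs} also occur.

\section{Preliminaries}

We use the language of \cite{KS18} and recall what the proofs need.

\begin{rem}[Standing conventions]\label{rem:conv}
\leavevmode
\begin{enumerate}
\item $X$ is a chronological Lorentzian pre-length space with relations $\le$,
$\ll$ and time separation $\tau$. Two points are \emph{causally} (resp.\
\emph{timelike}) \emph{related} if $\le$ (resp.\ $\ll$) holds between them in
some order. We fix $K\in\R$ and write $\lm K$ for the model plane. Put
$D_K=\pi/\sqrt{-K}$ if $K<0$ and $D_K=\infty$ otherwise.

\item $U\subseteq X$ is an open set such that
$(U\times U)\cap\tau^{-1}([0,D_K))$ is open and $\tau$ is continuous on it.
This is part of each of the fifteen conditions. The space $X$ has a curvature
bound in a given sense if it is covered by sets $U$ satisfying the corresponding
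condition.

\item All configurations lie in $U$ and satisfy the \emph{size bounds}: time
separations between their points are less than $D_K$. The auxiliary
configurations below inherit this from the reverse triangle inequality, or by
being small. In $\lm K$ we write $\tau$ for the minimum of the time separation
and $D_K$. This function is continuous, and the truncation affects no comparison
with a value less than $D_K$.

\item The symbol $\preceq$ means $\le$ for lower curvature bounds and $\ge$ for
upper curvature bounds; $\succeq$ is its reverse. All conditions are invariant
under time reversal.

\item Curves are not constant on any interval. A \emph{realizer} is a causal
curve whose $\tau$-length is the time separation of its endpoints, so $\tau$ is
additive along it. We write $[x,y]$ for a realizer from $x$ to $y$. The set $U$
is \emph{$D_K$-geodesic} if such a curve exists in $U$ whenever $x,y\in U$ and
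$0<\tau(x,y)<D_K$. The space $X$ is \emph{regular} if all realizers between
timelike related points are timelike.

\item $X$ is \emph{strongly causal} if the finite intersections of timelike
diamonds form a base of its topology. Local causal closedness is only used to
obtain neighbourhoods $U$ for which $\le$ is closed in $U\times U$.
\end{enumerate}
\end{rem}

\begin{defi}[Hinges and angles]
A \emph{hinge} $(\alpha,\beta)$ at $x$ consists of two realizers of positive
length starting at $x$, each future- or past-directed. Its sign $\sigma$ is $-1$
if the time orientations agree and $+1$ otherwise. A \emph{model hinge} for it is
a hinge in $\lm K$ with the same lengths and time orientations and with an
arbitrary hyperbolic angle. To a point $p$ on the hinge corresponds the point
$\bar p$ on the model hinge at the same distance from the vertex.

If $p,q$ are causally related to each other and timelike related to $x$, then
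$\tma_x(p,q)$ is the angle at $\bar x$ in the \emph{comparison triangle}, the
causal triangle in $\lm K$ with the same time separations. The \emph{angle} of a
hinge in a regular space is
\[
\ma_x(\alpha,\beta)=\limsup_{p,q\to x}\tma_x(p,q)\in[0,\infty],
\]
taken over causally related $p\in\alpha\setminus\{x\}$ and
$q\in\beta\setminus\{x\}$. A superscript $S$ denotes multiplication by $\sigma$.
\end{defi}

We will see that the upper limit is a limit under each of the conditions that
involve it. So it does not matter whether its existence is made part of those
conditions.

Let $\sn$ solve $\sn''=K\sn$ with $\sn(0)=0$ and $\sn'(0)=1$, and let
$\md(t)=\int_0^t\sn$. Then $\md$ is even and strictly increasing on $[0,D_K)$.
In $U$ and in $\lm K$, respectively, put
\[
E(p,q)=\md\big(\max\{\tau(p,q),\tau(q,p)\}\big),\qquad
Q(\bar p,\bar q)=-\tfrac12\langle\bar p-\bar q,\bar p-\bar q\rangle .
\]
For $K\neq0$, the second formula is evaluated after projecting $\lm K$ to the
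quadric $\langle v,v\rangle=1/K$ that it covers. For $s,t\ge0$ with $0<s+t<D_K$
let
\[
\Phi_{s,t}(A,B)=\frac{\sn(t)\,(A-\md(s))+\sn(s)\,(B-\md(t))}{\sn(s+t)} .
\]
This is the value at $0$ of the solution of $g''-Kg=1$ with $g(-s)=A$ and
$g(t)=B$. It is nondecreasing in $A$ and $B$, strictly so if $t>0$ and $s>0$,
respectively. Also $\Phi_{0,t}(A,B)=A$ and $\Phi_{s,0}(A,B)=B$. We omit the
indices when they are clear.

\begin{lem}[Trigonometry of the model plane]\label{lem:model}
\leavevmode
\begin{itemize}
\item[(a)] \textup{(Law of cosines.)} Let two timelike geodesics meet at $\bar x$
at the angle $\omega$. Let $\bar p$ and $\bar q$ lie on them at signed distances
$s\le t$ from $\bar x$, positive to the future, with $|s|,|t|,t-s<D_K$. Then
\begin{equation}\label{eq:cos}
Q(\bar p,\bar q)=\md(t-s)-(\cosh\omega-1)\sn(s)\sn(t).
\end{equation}
Moreover, $\bar p\le\bar q$ if and only if $Q(\bar p,\bar q)\ge0$, and
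$\md(\tau(\bar p,\bar q))$ is $Q(\bar p,\bar q)$ truncated to $[0,\md(D_K)]$.

\item[(b)] \textup{(Stewart's formula.)} If $\bar a,\bar q,\bar b$ lie in this
order on a timelike geodesic, at consecutive distances $s$ and $t$ with
$0<s+t<D_K$, then for every $\bar p$
\[
Q(\bar p,\bar q)=\Phi_{s,t}\big(Q(\bar p,\bar a),Q(\bar p,\bar b)\big).
\]

\item[(c)] Let $p\le q$ be causally related to $x$. In \textup{(a)} take
$s=\tau(x,p)-\tau(p,x)$ and $t=\tau(x,q)-\tau(q,x)$. Then
$E(p,q)\le Q(\bar p,\bar q)$ is equivalent to $\tma^S_x(p,q)\le\sigma\omega$ if
$st\ne0$, and to $\tau(p,q)\le\tau(\bar p,\bar q)$ if $p\ll q$. The same holds
with these three inequalities reversed.
\end{itemize}
\end{lem}

\begin{proof}
For $K\ne0$ we have $Q(\bar p,\bar q)=\langle\bar p,\bar q\rangle-1/K$, and the
unit speed timelike geodesics through $\bar x$ are
$t\mapsto\sn'(t)\bar x+\sn(t)v$, see \cite[Chapter 4]{ON83}. For $K=0$ they are
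straight lines. Substitution gives \eqref{eq:cos}. It also shows that
$Q(\bar p,\cdot)$ solves $g''-Kg=1$ along each such geodesic, which is (b).
Since null geodesics are straight lines of the ambient space, we likewise get
$Q=\md(\tau)$ for causally related points with $\tau<D_K$. The rest of (a)
follows on letting $\omega$ grow from $0$, because $Q$ is monotone in $\omega$,
$\tau$ is continuous and $\le$ is closed.

If $st\ne0$, then \eqref{eq:cos} is strictly increasing in $\sigma\omega$ and
equals $E(p,q)$ for $\omega=\tma_x(p,q)$. This is the first equivalence in (c).
The second follows from (a), as $0<E(p,q)<\md(D_K)$.
\end{proof}

By \eqref{eq:cos} and the identity
$\md(u)-\md(r)=2\sn(\frac{u+r}2)\sn(\frac{u-r}2)$, the values of
$\cosh\tma_x(p,q)-1$ computed for $K$ and for $0$ differ by a factor that tends
to $1$ as $p,q\to x$. Thus our angle is the usual one, defined with $K=0$.

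\begin{lem}[Timelike pairs suffice]\label{lem:pairs}
Consider a hinge $(\alpha,\beta)$ at $x$ and any model hinge for it. Suppose that
$E(p,q)\le Q(\bar p,\bar q)$ for all timelike related $p\in\alpha$, $q\in\beta$.
Then $\tau(p,q)\le\tau(\bar p,\bar q)$ and $\tau(q,p)\le\tau(\bar q,\bar p)$ for
all $p\in\alpha$, $q\in\beta$. The same holds with all inequalities reversed.
\end{lem}

\begin{proof}
By symmetry it is enough to compare the continuous functions $u=\tau(p,q)$ and
$v=\tau(\bar p,\bar q)$ on the parameter rectangle. If $\alpha$ is
future-directed and $\beta$ is past-directed, both vanish. Otherwise both are
positive at the corner where $p$ is earliest and $q$ is latest. Neither decreases
as we move towards this corner, so $\{u>0\}$ and $\{v>0\}$ are connected.

Where both are positive, $u\le v$ by Lemma \ref{lem:model}(c). Inside $\{u>0\}$,
the set $\{v>0\}=\{v\ge u\}$ is therefore open, closed and nonempty. Hence
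$u\le v$ everywhere. For the reversed statement exchange $u$ and $v$.
\end{proof}

In a regular space the hypothesis can be checked on comparison angles, by Lemma
\ref{lem:model}(c), since $E(p,q)=Q(\bar p,\bar q)$ when $p=x$ or $q=x$.

\section{Curvature comparison via three points}

\subsection{The three-point inequality}

\begin{defi}[Three-point condition]
A triple $a\le q\le b$ is \emph{aligned} if $s=\tau(a,q)$ and $t=\tau(q,b)$
satisfy $s+t=\tau(a,b)>0$. The \emph{three-point inequality} for this triple and
a point $p$ is
\begin{equation}\label{eq:P}
E(p,q)\preceq\Phi_{s,t}\big(E(p,a),E(p,b)\big).
\end{equation}
We say that $U$ satisfies \cd{P} if it is $D_K$-geodesic and \eqref{eq:P} holds
whenever $a,q,b$ lie in this order on a realizer, $a\ll b$, and $p$ is timelike
related to all three points.
\end{defi}

In the situation of \cd{P}, Stewart's formula identifies the right hand side of
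\eqref{eq:P} with $Q(\bar p,\bar q)$ in the comparison triangle of $a,b,p$. By
Lemma \ref{lem:model}(c) at the vertex $a$, \eqref{eq:P} is therefore equivalent
to each of
\begin{align}
\tau(q,p)&\preceq\tau(\bar q,\bar p)
 &&\text{(if $q\ll p$; dually if $p\ll q$),}\label{eq:Ptau}\\
\tma^S_a(p,q)&\preceq\tma^S_a(p,b)
 &&\text{(if $a\ll q$).}\label{eq:Pang}
\end{align}

\begin{lem}[Null relations]\label{lem:null}
If $U$ satisfies \cd{P}, then \eqref{eq:P} also holds for $a,q,b$ as in \cd{P}
when $p$ is only causally related to them.
\end{lem}

\begin{proof}
Suppose $c$ precedes $d$ on a realizer, $d\le e$, $c\ll e$ and $\tau(d,e)=0$. By
the intermediate value theorem there are points $d_n$ between $c$ and $d$ with
$0<\tau(d_n,e)\to0$. Since $\tau(d_n,d)\le\tau(d_n,e)$, also $\tau(d_n,d)\to0$.
We call this \emph{sliding} $d$ towards $c$. By time reversal assume $q\le p$.

\emph{Case 1: $q\ll p$ and $b\le p$.} If $b\ll p$, use \cd{P}. Otherwise slide
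$b$ towards $q$, with $e=p$, and pass to the limit in \eqref{eq:P}.

\emph{Case 2: $q\ll p\le b$.} If $p\ll b$, use \cd{P}. Otherwise slide $p$
towards $q$ along a realizer $[q,p]$, with $e=b$. For large $n$ we have
$q\ll p_n\ll b$, so
\[
E(p_n,q)\preceq\Phi_{s,t}\big(E(p_n,a),E(p_n,b)\big).
\]
Here $E(p_n,q)\to E(p,q)$ and $E(p_n,b)\to0=E(p,b)$. The time reverse of Case 1
applies to the triple $q,p_n,p$ and the point $a$. It gives
$E(p_n,a)\preceq\Phi(E(q,a),E(p,a))$, and this bound tends to $E(p,a)$ because
$\tau(p_n,p)\to0$. Now \eqref{eq:P} follows from the monotonicity of $\Phi$.

\emph{Case 3: $\tau(q,p)=0$.} If $a\ll p$, slide $q$ towards $a$, with $e=p$, and
use the first two cases. Otherwise $s\le\tau(a,p)=0$, and both sides of
\eqref{eq:P} vanish.
\end{proof}

\begin{lem}[Comparison across a hinge]\label{lem:twice}
Let $U$ satisfy \cd{P}, and let $(\alpha,\beta)$ be a hinge at $x$ with causally
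related endpoints $a,b$. Then, in the comparison triangle of $x,a,b$,
\[
E(p,q)\preceq Q(\bar p,\bar q)\qquad
\text{for all causally related }p\in\alpha,\ q\in\beta .
\]
\end{lem}

\begin{proof}
One of the pairs $p,b$ and $q,a$ is causally related. Indeed, for opposite time
orientations both are. If both curves are future-directed, the earlier of $p,q$
precedes the endpoint of the other curve, and dually if both are past-directed.
Say $p$ and $b$ are related. Lemma \ref{lem:null} along $\alpha$, for the point
$b$, and Stewart's formula give $E(p,b)\preceq Q(\bar p,\bar b)$. The same two
facts along $\beta$, for the point $p$, give
\[
E(p,q)\preceq\Phi\big(E(p,x),E(p,b)\big)
\preceq\Phi\big(Q(\bar p,\bar x),Q(\bar p,\bar b)\big)=Q(\bar p,\bar q).
\qedhere
\]
\end{proof}

\subsection{Triangle comparison}

An \emph{admissible causal triangle} consists of points $x\ll y\le z$ or
$x\le y\ll z$ together with a realizer, called a \emph{side}, for each timelike
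related pair among them. It is \emph{timelike} if $x\ll y\ll z$.

\begin{defi}[Curvature bounds by triangle comparison]
Let $U$ be $D_K$-geodesic. It satisfies \emph{timelike triangle comparison}
\cd{T} if
\[
\tau(p,q)\preceq\tau(\bar p,\bar q)
\]
for all points $p,q$ on the sides of any timelike triangle and the corresponding
points of its comparison triangle. \emph{Causal triangle comparison} \cd{CT} asks
this for all admissible causal triangles. \emph{Strict causal triangle
comparison} \cd{ST} asks in addition that $p\le q\Rightarrow\bar p\le\bar q$ for
lower bounds, and $\bar p\le\bar q\Rightarrow p\le q$ for upper bounds. In the
\emph{one-sided} versions \cd{T$_1$}, \cd{CT$_1$} and \cd{ST$_1$}, one of $p,q$ is
a vertex and the other lies on the opposite side.
\end{defi}

\begin{pop}[Triangle comparison and three points]\label{prop:tri}
The conditions \cd{P}, \cd{T}, \cd{T$_1$}, \cd{CT} and \cd{CT$_1$} on $U$ are
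equivalent. For lower bounds they are also equivalent to \cd{ST} and to
\cd{ST$_1$}. The same is true for upper bounds if $X$ is regular and $\le$ is
closed in $U\times U$.
\end{pop}

\begin{proof}
Each of the six triangle conditions implies \cd{T$_1$}, which implies \cd{P} by
\eqref{eq:Ptau}. Assume \cd{P}. For points on the same side of a triangle,
$\tau(p,q)=\tau(\bar p,\bar q)$. Two different sides form a hinge with causally
related endpoints, so Lemmas \ref{lem:twice} and \ref{lem:pairs} give \cd{CT},
and with it \cd{T} and \cd{CT$_1$}.

It remains to derive \cd{ST}. Suppose $\bar p$ is not the past endpoint of its
side. Choose $p_n\ll p$ on that side with $\bar p_n\to\bar p$. For lower bounds,
$p\le q$ gives $p_n\ll q$, hence $\bar p_n\ll\bar q$, hence $\bar p\le\bar q$.
For upper bounds, $\bar p\le\bar q$ gives $\bar p_n\ll\bar q$, hence $p_n\ll q$,
hence $p\le q$, because $p_n\to p$ by regularity. The dual argument applies if
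$\bar q$ is not the future endpoint of its side. In the remaining case
$\bar p\in\{\bar x,\bar y\}$ and $\bar q\in\{\bar y,\bar z\}$, so
$\bar p\le\bar q$. If $X$ is regular, then also $p\in\{x,y\}$ and $q\in\{y,z\}$,
so $p\le q$.
\end{proof}

\subsection{Monotonicity and convexity}

For the rest of this section $X$ is regular and $U$ is $D_K$-geodesic. Both
properties are part of the conditions that follow. Realizers are parametrized by
$\tau$-arclength.

\begin{defi}[Curvature bounds by monotonicity and by convexity]
\emph{Monotonicity comparison} \cd{M} asks that for every hinge the function
$\theta(s,t)=\tma^S_x(\alpha(s),\beta(t))$ satisfies
$\theta(s,t)\preceq\theta(s',t')$ whenever $s\le s'$, $t\le t'$ and both values
are defined. The one-sided version \cd{M$_1$} asks this only if $s=s'$ or $t=t'$.

The \emph{$\tau$-convexity} (resp.\ \emph{$\tau$-concavity}) \emph{condition}
\cd{C} concerns a point $p$, a timelike realizer $\gamma$ and the function
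$f(t)=E(p,\gamma(t))$, defined on the closure of the set of $t$ for which
$\gamma(t)$ is causally related to $p$. It asks that $f''-Kf\succeq1$ in the
sense of Jensen. That is, for $t_1<t_2<t_3$ in the domain we have
$f(t_2)\preceq g(t_2)$, where $g$ solves $g''-Kg=1$ and agrees with $f$ at $t_1$
and $t_3$.
\end{defi}

\begin{pop}[Monotonicity, convexity and three points]\label{prop:mon}
The conditions \cd{P}, \cd{M}, \cd{M$_1$} and \cd{C} on $U$ are equivalent.
\end{pop}

\begin{proof}
Assume \cd{P} and apply Lemma \ref{lem:twice} to the hinge cut off at $s'$ and
$t'$. By Lemma \ref{lem:model}(c) its conclusion reads
$\theta(s,t)\preceq\theta(s',t')$. Thus \cd{M} holds, and so does \cd{M$_1$}.
Conversely, \eqref{eq:Pang} is an instance of \cd{M$_1$}.

The inequality in \cd{C} is \eqref{eq:P}, so \cd{C} implies \cd{P}. The converse
is Lemma \ref{lem:null}, extended to the closure by continuity.
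\end{proof}

\subsection{Angles and hinges}

\begin{defi}[Curvature bounds by angle and hinge comparison]
Condition \Ao{} asks that $\ma^S_x(\alpha,\beta)\preceq\tma^S_x(a,b)$ for every
hinge with causally related endpoints $a,b$.

Condition \Ho{} asks two things of every hinge, with endpoints $a,b$. First,
$\ma^S_x(\alpha,\beta)\neq+\infty$ for lower bounds and
$\ma^S_x(\alpha,\beta)\neq-\infty$ for upper bounds. Second, if the angle is
finite, then $\tau(a,b)\succeq\tau(\bar a,\bar b)$ in the model hinge with that
angle.

For upper bounds, \emph{angle comparison} \cd{A} and \emph{hinge comparison}
\cd{H} are just \Ao{} and \Ho. For lower bounds both require in addition that
\begin{equation}\label{eq:tria}
\ma_x(\alpha_1,\alpha_2)\le\ma_x(\alpha_1,\beta)+\ma_x(\beta,\alpha_2)
\end{equation}
for all timelike realizers starting at $x$ such that $\alpha_1,\alpha_2$ have one
time orientation and $\beta$ has the other.
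\end{defi}

\begin{pop}[Angles, hinges and three points]\label{prop:angle}
\leavevmode
\begin{itemize}
\item[(a)] \cd{P} implies \Ao, and under \cd{P} all angles are limits.
\item[(b)] \Ao{} and \Ho{} are equivalent. Hence so are \cd{A} and \cd{H}.
\item[(c)] For upper bounds, \cd{A} implies \cd{P}.
\end{itemize}
\end{pop}

\begin{proof}
(a) By \cd{M}, $\theta(s,t)$ converges as $s,t\to0$, to its infimum for lower
bounds and to its supremum for upper bounds.

(b) Assume \Ao. Every hinge can be shortened to one with timelike related
endpoints, which excludes the forbidden infinite value. If the angle is finite,
\Ao{} for the shortened hinges says that $E(p,q)\succeq Q(\bar p,\bar q)$ for all
timelike related pairs. Lemma \ref{lem:pairs} gives \Ho.

Assume \Ho. For the permitted infinite value, \Ao{} is trivial. For a finite
angle and timelike related endpoints it follows from Lemma \ref{lem:model}(c).
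If $a\le b$ and $\tau(a,b)=0$, then both curves have the same time orientation,
say future. Shortening $\alpha$ slightly makes the endpoints timelike related,
and the comparison angle varies continuously.

(c) Let $\gamma\colon[0,L]\to U$ be a realizer from $a$ to $b$, let
$q=\gamma(t_1)$ with $0<t_1<L$, and let $p$ be timelike related to $a,q,b$. By
time reversal assume $q\ll p$. Put $f=E(p,\gamma(\cdot))$. For $t\in[0,t_1]$ let
$g_t$ be the solution of $g''-Kg=1$ that agrees with $f$ at $t$ and $L$. We must
show that $f(t_1)\ge g_0(t_1)$.

Fix $t$ and put $x=\gamma(t)$, $\ell=\tau(x,p)$ and $\omega=\tma_x(b,p)$. Lemma
\ref{lem:model}(a),(b) gives $g_t'(t)=-\sn(\ell)\cosh\omega$. Let
$\alpha=[x,p]$ and $\omega'>\omega$. By \cd{A} the angle between
$\gamma|_{[t,L]}$ and $\alpha$ is at most $\omega$. So there is $s\in(0,\ell)$
such that $\gamma(t+h)\ll\alpha(s)$ and
$\tma_x(\gamma(t+h),\alpha(s))\le\omega'$ for all small $h>0$. The reverse
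triangle inequality and \eqref{eq:cos} yield
\[
\tau(\gamma(t+h),p)\ge\tau(\gamma(t+h),\alpha(s))+\ell-s
\ge\ell-h\cosh\omega'+O(h^2).
\]
Letting $\omega'\to\omega$, we see that the lower right Dini derivative of
$f-g_t$ at $t$ is nonnegative.

Put $F=(f-g_0)/\sn(L-\cdot)$. Since $g_t-g_0=F(t)\sn(L-\cdot)$, we have
$F-F(t)=(f-g_t)/\sn(L-\cdot)$. Thus the continuous function $F$ has nonnegative
lower right Dini derivative on $[0,t_1]$, and $F(t_1)\ge F(0)=0$.
\end{proof}

\section{The four-point conditions}

In this section regularity and the existence of realizers are assumed only where
stated.

\begin{defi}[Four-point configurations]
A \emph{causal configuration} is a quadruple $(y,x,z_1,z_2)$ with $y\ll x\le z_i$
for $i=1,2$. It is \emph{timelike} if $x\ll z_1$ and $x\ll z_2$,
\emph{endpoint-causal} if $z_1\le z_2$, and \emph{straight} if $(y,x,z_i)$ is
aligned for some $i$. Its \emph{comparison configuration}
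$(\hat y,\hat x,\hat z_1,\hat z_2)$ consists of comparison triangles for
$y,x,z_1$ and $y,x,z_2$, placed on opposite sides of the line through their
common side $[\hat y,\hat x]$.
\end{defi}

By \eqref{eq:cos} at $\hat y$, the comparison configuration depends continuously
on the five prescribed time separations.

\begin{defi}[Curvature bounds by four-point conditions]
The \emph{timelike four-point condition} \cd{F} asks that
\begin{equation}\label{eq:F}
\tau(z_1,z_2)\succeq\tau(\hat z_1,\hat z_2)
\end{equation}
for all timelike endpoint-causal configurations. The \emph{causal four-point
condition} \cd{CF} asks this for all causal endpoint-causal configurations. The
\emph{angle version} \cd{FA} is \cd{F} with \eqref{eq:F} replaced by
\begin{equation}\label{eq:FA}
\tma_x(z_1,z_2)\preceq\tma_x(z_1,y)+\tma_x(y,z_2).
\end{equation}
For upper bounds, only straight configurations are considered, and any $a\ll b$
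in $U$ with $\tau(a,b)<D_K$ must have a \emph{midpoint} $m\in U$, that is,
$\tau(a,m)=\tau(m,b)=\tau(a,b)/2$.

For upper bounds, the \emph{strict causal four-point condition} \cd{SF} is
\cd{CF} with the additional conclusion $\hat z_1\le\hat z_2$. For lower bounds it
asks that all causal configurations, endpoint-causal or not, satisfy \eqref{eq:F}
and $\hat z_1\le\hat z_2\Rightarrow z_1\le z_2$. Each of the four conditions
includes its time reverse.
\end{defi}

Evidently $\cd{SF}\Rightarrow\cd{CF}\Rightarrow\cd{F}$.

\begin{lem}[Four points and three points]\label{lem:four}
For an endpoint-causal configuration consider the inequality
\begin{equation}\label{eq:FQ}
E(z_1,z_2)\succeq Q(\hat z_1,\hat z_2).
\end{equation}
\begin{itemize}
\item[(a)] For lower bounds, \eqref{eq:FQ} is equivalent to \eqref{eq:F}. For
upper bounds, it is equivalent to \eqref{eq:F} together with
$\hat z_1\le\hat z_2$, and so to \eqref{eq:F} alone if $z_1\ll z_2$.
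\item[(b)] If the configuration is timelike, \eqref{eq:FQ} is equivalent to
\eqref{eq:FA}.
\item[(c)] If $\{z_1,z_2\}=\{b,p\}$ and $(y,x,b)$ is aligned, \eqref{eq:FQ} is
equivalent to the three-point inequality for $(y,x,b)$ and $p$.
\item[(d)] \cd{F} implies \eqref{eq:P} for every aligned triple $a\ll q\ll b$ and
every $p$ timelike related to all three points. In particular, \cd{F} implies
\cd{P} if $X$ is regular and $U$ is $D_K$-geodesic.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is Lemma \ref{lem:model}(a) at $\hat y$, since
$\tau(y,z_1)\le\tau(y,z_2)$. Part (b) is Lemma \ref{lem:model}(c) at $\hat x$,
since the angle there between $\hat z_1$ and $\hat z_2$ is the right hand side of
\eqref{eq:FA}. In (c), Stewart's formula gives
$E(p,x)=\Phi(E(p,y),Q(\hat p,\hat b))$, and $\Phi$ is strictly increasing in its
second argument. For (d), assume $q\ll p$ by time reversal, and apply (a) and (c)
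to whichever of $(a,q,b,p)$ and $(a,q,p,b)$ is endpoint-causal.
\end{proof}

\begin{pop}[The angle version]\label{prop:FA}
The conditions \cd{F} and \cd{FA} on $U$ are equivalent.
\end{pop}

\begin{proof}
By Lemma \ref{lem:four}(a),(b), we only have to show for upper bounds that
\cd{F} implies $\hat z_1\le\hat z_2$ for every straight timelike endpoint-causal
configuration. Let $w_0=x$, and let $w_{n+1}$ be a midpoint of $w_n$ and $z_1$.
By the reverse triangle inequality, $(x,w_n,z_1)$ is aligned and
$(y,x,w_n,z_2)$ is straight. For $n\geq1$ this configuration is timelike with
$w_n\ll z_2$, so its comparison points satisfy $\hat w_n\ll\hat z_2$.

We have $\tau(w_n,z_1)\to0$, and Lemma \ref{lem:four}(d) gives
\[
E(y,z_1)\ge E(y,w_n)\ge\Phi\big(E(y,x),E(y,z_1)\big)\longrightarrow E(y,z_1).
\]
Thus $\tau(x,w_n)\to\tau(x,z_1)$ and $\tau(y,w_n)\to\tau(y,z_1)$. Hence
$\hat w_n\to\hat z_1$, and $\hat z_1\le\hat z_2$.
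\end{proof}

\begin{pop}[Upper bounds]\label{prop:upper}
For upper bounds, \cd{P} implies \cd{SF}.
\end{pop}

\begin{proof}
Midpoints are found on realizers. Take a straight endpoint-causal configuration
with $(y,x,b)$ aligned, $b\in\{z_1,z_2\}$. If $x\ll b$, then $[y,x]$ and $[x,b]$
combine to a realizer, and the claim follows from Lemmas \ref{lem:null} and
\ref{lem:four}(a),(c). Otherwise $x\le z_1\le b$ gives $\tau(x,z_1)=0$ and
$\tau(y,z_1)=\tau(y,x)$. Then $\hat z_1=\hat x\le\hat z_2$ and
$\tau(z_1,z_2)\le\tau(x,z_2)=\tau(\hat z_1,\hat z_2)$.
\end{proof}

\begin{pop}[Lower bounds]\label{prop:lower}
Let $X$ be regular. For lower bounds, the conditions \cd{P} and \cd{A} on $U$ are
equivalent, and they imply \eqref{eq:F} for all causal configurations.
\end{pop}

\begin{proof}
Assume \Ao{} and take a timelike configuration. Let $\beta,\alpha_1,\alpha_2$ be
realizers from $x$ to $y,z_1,z_2$, and suppose that they satisfy \eqref{eq:tria}.
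For causally related $p_i\in\alpha_i\setminus\{x\}$ we get
\[
\tma_x(p_1,p_2)\le\ma_x(\alpha_1,\alpha_2)
\le\ma_x(\alpha_1,\beta)+\ma_x(\beta,\alpha_2)
\le\tma_x(z_1,y)+\tma_x(y,z_2).
\]
The right hand side is the angle of the model hinge formed by
$[\hat x,\hat z_1]$ and $[\hat x,\hat z_2]$. By Lemma \ref{lem:pairs},
\begin{equation}\label{eq:along}
\tau(p,z_2)\ge\tau(\hat p,\hat z_2)\qquad\text{for all }p\in\alpha_1 .
\end{equation}
In particular \cd{A} implies \cd{F}, and hence \cd{P} by Lemma
\ref{lem:four}(d).

Now assume \cd{P}. Then \Ao{} holds and angles are limits.

\emph{Step 1: \eqref{eq:tria} holds if $\beta$ extends through $x$.} Let
$\alpha_1,\alpha_2$ be future-directed, and suppose that $\beta$ and a
future-directed realizer $\gamma$ from $x$ together form a realizer. Take
$y\in\beta$, $w\in\gamma$ and $p\in\alpha_i$ close to but different from $x$,
with $p,w$ timelike related. Since $\tma_x(y,w)=0$, Lemma \ref{lem:four}(b),(c)
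turns \cd{P} into $\tma_x(p,w)\le\tma_x(y,p)$. Therefore
$\ma_x(\alpha_i,\gamma)\le\ma_x(\alpha_i,\beta)<\infty$.

Choose $\omega_i>\ma_x(\alpha_i,\beta)$. Draw model hinges for
$(\alpha_i,\gamma)$ with angles $\omega_i$, on opposite sides of a common segment
$\bar\gamma$. By \Ao{} and Lemma \ref{lem:pairs}, time separations across
$(\alpha_i,\gamma)$ are at least those in the model. Take
$p_i\in\alpha_i\setminus\{x\}$ close to $x$ with $\bar p_1\ll\bar p_2$. The
segment $[\bar p_1,\bar p_2]$ crosses $\bar\gamma$ at a point $\bar w$, which
corresponds to some $w\in\gamma$. Then $p_1\ll w\ll p_2$ and
\[
\tau(p_1,p_2)\ge\tau(p_1,w)+\tau(w,p_2)
\ge\tau(\bar p_1,\bar w)+\tau(\bar w,\bar p_2)=\tau(\bar p_1,\bar p_2).
\]
Hence $\tma_x(p_1,p_2)\le\omega_1+\omega_2$. Letting $p_i\to x$ and
$\omega_i\to\ma_x(\alpha_i,\beta)$ gives \eqref{eq:tria}.

\emph{Step 2: the general case.} Given a causal configuration, replace $x$ by an
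interior point $x'$ of $[y,x]$. The new configuration is timelike and Step 1
applies at $x'$. So it satisfies \eqref{eq:along}, and in particular
\eqref{eq:F}. Letting $x'\to x$ proves \eqref{eq:F} for the given configuration.
By Lemma \ref{lem:four}(a),(b), \cd{FA} follows. Applying \eqref{eq:FA} to points
that tend to $x$ along $\beta,\alpha_1,\alpha_2$ gives \eqref{eq:tria} in
general. Thus \cd{A} holds.
\end{proof}

A reader who assumes \eqref{eq:tria}, as in \cite{BKR24}, may skip Step 1. In the
next proof we have to allow for null related points that are not joined by any
causal curve.

\begin{pop}[Strict lower bounds]\label{prop:strict}
Let $X$ be regular and let $\le$ be closed in $U\times U$. For lower bounds,
\cd{P} implies \cd{SF}.
\end{pop}

\begin{proof}
By Proposition \ref{prop:lower} it remains to show that $\hat z_1\le\hat z_2$
implies $z_1\le z_2$. For a timelike configuration, \eqref{eq:along} gives
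$p\ll z_2$ for all $p\neq z_1$ on $[x,z_1]$, and we let $p\to z_1$.

For a causal configuration, fix an interior point $w$ of $[y,x]$, with
corresponding point $\hat w\in[\hat y,\hat x]$. Lemma \ref{lem:null} gives
\begin{equation}\label{eq:w}
\tau(w,z_i)\le\tau(\hat w,\hat z_i),\qquad i=1,2 .
\end{equation}
If equality holds for both $i$, then $(\hat y,\hat w,\hat z_1,\hat z_2)$ is the
comparison configuration of the timelike configuration $(y,w,z_1,z_2)$, and we
are done. Equality does hold when $\hat z_i=\hat x$, since
$\tau(w,z_i)\ge\tau(w,x)$. So if $\hat z_1=\hat x$, the case just settled applies
to $(y,x,z_1,x)$ and gives $z_1\le x\le z_2$.

There remains the case where $\hat z_1\ne\hat x$ and \eqref{eq:w} is strict for
some $i$. The causal segment $[\hat z_1,\hat z_2]$ meets the line through
$\hat y$ and $\hat x$ at a point $\hat r\gg\hat x$. Let
$(\hat w,\hat x,\check z_1,\check z_2)$ be a comparison configuration for
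$(w,x,z_1,z_2)$. Stewart's formula for $\hat w,\hat x,\hat r$ gives
\[
\Phi\big(Q(\check z_i,\hat w),Q(\check z_i,\hat r)\big)=E(x,z_i)
=\Phi\big(Q(\hat z_i,\hat w),Q(\hat z_i,\hat r)\big).
\]
By \eqref{eq:w}, it follows that
$Q(\check z_i,\hat r)\ge Q(\hat z_i,\hat r)\ge0$, and
$Q(\check z_i,\hat r)>0$ for some $i$. Moreover,
\[
\tau(w,z_1)\le\tau(\hat w,\hat z_1)\le\tau(\hat w,\hat r)
\le\tau(w,x)+\tau(x,z_2)\le\tau(w,z_2).
\]
So Lemma \ref{lem:model}(a) at $\hat w$ yields
$\check z_1\le\hat r\le\check z_2$, with one of the two relations timelike. Hence
$\check z_1\ll\check z_2$, and \eqref{eq:F} for $(w,x,z_1,z_2)$ gives
$z_1\ll z_2$.
\end{proof}

\section{The equivalence theorem}

We now pass from single neighbourhoods to the space $X$. The numbering of the
conditions is that of \cite[Theorem 5.1]{BKR24}.

\begin{thm}[Equivalence of the fifteen curvature bounds]\label{thm:main}
Let $X$ be a chronological Lorentzian pre-length space and $K\in\R$. Consider the
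statement that $X$ has curvature bounded below (resp.\ above) by $K$ in each of
the following senses:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item timelike triangle comparison \cd{T};
\item one-sided timelike triangle comparison \cd{T$_1$};
\item causal triangle comparison \cd{CT};
\item one-sided causal triangle comparison \cd{CT$_1$};
\item strict causal triangle comparison \cd{ST};
\item one-sided strict causal triangle comparison \cd{ST$_1$};
\item monotonicity comparison \cd{M};
\item one-sided monotonicity comparison \cd{M$_1$};
\item angle comparison \cd{A};
\item hinge comparison \cd{H};
\item the timelike four-point condition \cd{F};
\item its angle version \cd{FA};
\item the causal four-point condition \cd{CF};
\item the strict causal four-point condition \cd{SF};
\item the $\tau$-convexity (resp.\ $\tau$-concavity) condition \cd{C}.
\end{enumerate}
\begin{itemize}
\item[(a)] Statements (i)--(iv) are equivalent, and so are (xi) and (xii). For
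lower bounds, (v) and (vi) are equivalent to (i). For upper bounds, if $X$ is
strongly causal and locally causally closed, each of (v) and (vi) holds if and
only if (i) holds and $X$ is regular.
\item[(b)] If $X$ is regular, then (i), (vii)--(x) and (xv) are equivalent, and
they imply (xi) and (xiii).
\item[(c)] If $X$ is regular, strongly causal and locally $D_K$-geodesic, then
(i)--(iv), (vii)--(xiii) and (xv) are equivalent. For lower bounds (v) and (vi)
can be added to this list, and for upper bounds (xiv) can. If $X$ is also locally
causally closed, all fifteen statements are equivalent.
\end{itemize}
\end{thm}

\begin{proof}
Suppose first that $X$ is strongly causal. Finite intersections of timelike
diamonds are causally convex, so such a set is $D_K$-geodesic as soon as it lies
in a $D_K$-geodesic set. Each of our conditions passes to $D_K$-geodesic open
subsets. Hence, if $X$ is locally $D_K$-geodesic (as it is under (i)), comparison
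neighbourhoods can be taken $D_K$-geodesic. If $X$ is also locally causally
closed, we can arrange in addition that $\le$ is closed on them.

(a) In view of this, Propositions \ref{prop:tri} and \ref{prop:FA} prove
everything except that, for upper bounds, (vi) implies regularity. Suppose a
realizer between timelike related points is not timelike. Its arclength function
is continuous and nonconstant, but constant on some interval. One endpoint of a
maximal such interval is an interior parameter; let $y$ be the corresponding
point. Up to time reversal, the realizer contains points $x\ll y\le z\ne y$
arbitrarily close to $y$ with $\tau(y,z)=0$ and $\tau(x,y)=\tau(x,z)$. In their
comparison triangle $\bar y=\bar z$, so \cd{ST$_1$} gives $z\le y$. Then $y$ and
$z$ lie in the same timelike diamonds, contradicting strong causality.

(b) Each of \cd{T}, \cd{M}, \cd{M$_1$}, \cd{A}, \cd{H} and \cd{C} is equivalent
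to \cd{P}, by Propositions \ref{prop:tri}, \ref{prop:mon}, \ref{prop:angle} and
\ref{prop:lower}. Moreover, \cd{P} implies \cd{CF} and \cd{F} by Propositions
\ref{prop:upper} and \ref{prop:lower}.

(c) On $D_K$-geodesic neighbourhoods, each four-point condition implies \cd{F}
and hence \cd{P}, by Lemma \ref{lem:four}(d). Conversely, \cd{P} implies \cd{SF}
by Proposition \ref{prop:upper} for upper bounds, and by Proposition
\ref{prop:strict} for lower bounds when $X$ is locally causally closed. The rest
follows from (a) and (b).
\end{proof}

\section{Necessity of the additional hypotheses}\label{sec:ex}

The statement in \cite{BKR24} includes the implication (i)$\Rightarrow$(xiv) for
lower bounds without local causal closedness, and the implication
(i)$\Rightarrow$(v) for upper bounds without regularity. The following examples
satisfy all the hypotheses imposed there, with $K=0$.

\begin{ex}[Lower bounds without causal closedness]
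Take the Minkowski plane with its usual $\tau$, but let $p\le q$ mean that
$p\ll q$ or $p=q$. This Lorentzian pre-length space is strongly causal, regular
and $D_0$-geodesic, and it satisfies \cd{T} and \eqref{eq:tria}. In any nonempty
open set choose $y\ll x\ll z_1$ on a line and $z_2\ne z_1$ on the future light
cone of $z_1$. These four points, viewed in $\lm0$, are their own comparison
configuration. So $\hat z_1\le\hat z_2$ while $z_1\not\le z_2$, and (xiv) fails.
\end{ex}

A non-regular space violating (v) for upper bounds appears in
\cite[Section 3]{BHS26}, but it is not strongly causal. The next one is.

\begin{ex}[Upper bounds without regularity]
Let $X=\{(u,n)\in\R\times\mathbb Z: u>0\text{ or }n=0\}$, with the Euclidean
metric and the product order as $\le$. For $(u,m)\le(v,n)$ put
\[
\tau\big((u,m),(v,n)\big)=(v-u)(n-m)+\min\{v,0\}-\min\{u,0\},
\]
and put $\tau=0$ for all other pairs. Then $\tau$ is continuous and satisfies the
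reverse triangle inequality, and $\le$ is closed. For small $\varepsilon>0$, the
set $(u-\varepsilon,u+\varepsilon)\times\{n\}$ is the timelike diamond with tips
\[
\begin{array}{ll}
(u-\varepsilon,n-1)\text{ and }(u+\varepsilon,n+1)&\text{if }u>0,\\
(-\varepsilon,0)\text{ and }(\varepsilon,1)&\text{if }u=0,\\
(u-\varepsilon,0)\text{ and }(u+\varepsilon,0)&\text{if }u<0.
\end{array}
\]
So $X$ is strongly causal. Each layer $\{n=\text{const}\}$ is open and totally
ordered, and $\tau$ is additive along it. It is therefore $D_0$-geodesic and
satisfies \cd{T} with equality. However, in the triangle $x=(-\varepsilon,0)$,
$y=(0,0)$, $z=(\varepsilon,0)$ we have $\bar z=\bar y$ and $z\not\le y$. Thus (v)
and (vi) fail for upper bounds.
\end{ex}

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BHNR23}

\bibitem[AB08]{AB08} S.~B. Alexander and R.~L. Bishop.
Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds.
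\emph{Comm. Anal. Geom.} 16 (2008), 251--282.

\bibitem[AKP24]{AKP24} S.~Alexander, V.~Kapovitch and A.~Petrunin.
\emph{Alexandrov geometry: foundations}. Graduate Studies in Mathematics 236,
American Mathematical Society, 2024.

\bibitem[Ale57]{Ale57} A.~D. Alexandrov.
\"Uber eine Verallgemeinerung der Riemannschen Geometrie.
\emph{Schr. Forschungsinst. Math.} 1 (1957), 33--84.

\bibitem[BBI01]{BBI01} D.~Burago, Yu.~Burago and S.~Ivanov.
\emph{A course in metric geometry}. Graduate Studies in Mathematics 33,
American Mathematical Society, 2001.

\bibitem[BHNR23]{BHNR23} T.~Beran, J.~Harvey, L.~Napper and F.~Rott.
A Toponogov globalisation result for Lorentzian length spaces.
arXiv:2309.12733.

\bibitem[BHS26]{BHS26} T.~Beran, J.~Harvey and C.~S\"amann.
Curvature bounds, regularity and inextendibility of spacetimes.
arXiv:2603.20802.

\bibitem[BKR24]{BKR24} T.~Beran, M.~Kunzinger and F.~Rott.
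On curvature bounds in Lorentzian length spaces.
\emph{J. Lond. Math. Soc.} 110 (2024). arXiv:2309.12062.

\bibitem[BMS22]{BMS22} W.~Barrera, L.~Montes de Oca and D.~A. Solis.
Comparison theorems for Lorentzian length spaces with lower timelike curvature
bounds. \emph{Gen. Relativity Gravitation} 54 (2022). arXiv:2204.09612.

\bibitem[BR25]{BR25} T.~Beran and F.~Rott.
Reshetnyak Majorisation and discrete upper curvature bounds for Lorentzian length
spaces. arXiv:2509.05224.

\bibitem[BS23]{BS23} T.~Beran and C.~S\"amann.
Hyperbolic angles in Lorentzian length spaces and timelike curvature bounds.
\emph{J. Lond. Math. Soc.} 107 (2023), 1823--1880. arXiv:2204.09491.

\bibitem[KS18]{KS18} M.~Kunzinger and C.~S\"amann.
Lorentzian length spaces. \emph{Ann. Global Anal. Geom.} 54 (2018), 399--447.

\bibitem[ON83]{ON83} B.~O'Neill.
\emph{Semi-Riemannian geometry with applications to relativity}.
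Academic Press, 1983.

\end{thebibliography}
\end{document}
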